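# Completeness of the ancestor construction of quantum integrable models in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the ancestor construction of quantum integrable lattice models, for the trigonometric $R$-matrix of $gl(n)$ with any $n$ and with $q$ not a root of unity. Consider a polynomial Lax operator with entries in a skew field and a nonzero scalar quantum determinant. After a generic diagonal twist it is isomorphic to the monodromy matrix of an inhomogeneous chain of explicit elementary sites, all descending from one ancestor linear in the spectral parameter. No vacuum vector, genericity or bound on the degree is assumed. The sites are of Toda type or belong to a family that we construct from quantum Grassmannians. For $n=3$ we exhibit a model of degree two that is not a product of two ancestors.

## 1 Introduction

Lattice models as different as the sine-Gordon, Liouville, $q$-oscillator and relativistic Toda chains share one trigonometric $R$-matrix. Kundu [1] traced this to a single $2\times2$ ancestor Lax operator, a form of which also occurs in [2]. Its realizations give the known models, and different realizations at different sites give inhomogeneous ones. It is natural to ask whether such a scheme generates *every* model, and to ask this for matrices of any size.

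The known answers need special assumptions. Tarasov factorized $2\times2$ monodromy matrices with a vacuum vector [3], and generic finite-dimensional $n\times n$ ones at roots of unity [4]. First-order rational Lax operators were classified in [5]. Frassek, Pestun and Tsymbaliuk [6] constructed large families of polynomial $n\times n$ Lax matrices in difference operators, and conjectured that their classical limits exhaust the corresponding symplectic leaves. For $n\ge3$ there are finite-dimensional Lax operators that do not factorize; see [7] for the rational case.

We settle the question in the trigonometric class for models whose operators lie in a skew field. This includes models written rationally in Weyl operators, $q$-oscillators or $q$-difference operators. Every such model is, up to a diagonal twist, a chain of explicit descendants of the ancestor (Section 3.3). The main new ingredient is a family of sites attached to the points where the Lax operator drops rank by an arbitrary amount $k$.

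Some ideas are borrowed. Splitting off one factor for each simple reflection follows the theory of quantized function algebras [8, 9]. Splitting off a factor determined by a kernel vector was done in [4] for commutative matrices. Loops are treated as periodic difference operators as in [10], where the commutative counterparts of our Grassmann sites are called superperiodic operators.

## 2 The unifying algebra in arbitrary rank

Throughout, $n\ge2$, $V=\mathbb C^n$, $q$ is not a root of unity and $\kappa=q-q^{-1}$. We write $D$ for a skew field with $\mathbb C$ in its centre. Spectral parameters are central, and spaces of columns are right $D$-spaces.

A *Lax operator* is an $n\times n$ matrix of Laurent polynomials satisfying
$$R(u,v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,R(u,v).\tag{2.1}$$
Let $P$ be the permutation, $K_b=q^{E_{bb}}$ and $\Omega=\sum_bK_b\otimes E_{bb}$. The $R$-matrix [11] is
$$R=uR^+-vR^-,\qquad R^+=\Omega+\kappa\sum_{a<b}E_{ab}\otimes E_{ba},\qquad R^-=R^+-\kappa P .$$
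The matrix $\sigma=PR^+$ is diagonalizable with eigenvalues $q$ and $-q^{-1}$. With $\bar R=R_{21}(v,u)$ we have
$$R=P(u\sigma-v\sigma^{-1}),\qquad R\bar R=\bar RR=\kappa^2uv-(u-v)^2 .\tag{2.2}$$

Extend the indices to $\mathbb Z$ by $e_{i+n}=ze_i$ and $E_{i+n,j}=zE_{ij}$, $E_{i+n,j+n}=E_{ij}$. Give $E_{ij}$ the *degree* $i-j$, and denote by $T^{(d)}$ the component of degree $d$ of $T=\sum t_{ij}E_{ij}$. Then
$$R=u\Omega-v\Omega^{-1}+\kappa u\sum_{i=1}^n\sum_{d=1}^{n-1}E_{i,i+d}\otimes E_{i+d,i}.\tag{2.3}$$
Thus $R$ is homogeneous of total degree $n$. It commutes with $\delta\otimes\delta$ for diagonal $\delta$ with commuting entries, and with $\Lambda\otimes\Lambda$, where $\Lambda=\sum_iE_{i+1,i}$. The *flip* $E_{ij}\mapsto E_{-i,-j}$ inverts $z$ and turns $R$ into a multiple of the $R$-matrix for $q^{-1}$.

Call a matrix *regular* if its lowest and highest components are invertible. We repeatedly use the **degree rule**: when a nonzero matrix is multiplied by a regular one, the lowest degrees add and so do the highest. On $V\otimes V$ this holds both for the degree in the first space and for the total degree.

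An *ancestor* is a Lax operator with all degrees in $[0,n]$, that is,
$$A(z)=A^-+zA^+,\qquad A^-\text{ lower triangular},\quad A^+\text{ upper triangular}.\tag{2.4}$$
Equation (2.1) defines a quadratic algebra on its entries, as in [4]. The parts of degree $0$ and $n$ in the second space give
$$A(z)\,A^{\pm}_{bb}=A^{\pm}_{bb}\,K_b^{\pm1}A(z)K_b^{\mp1},\tag{2.5}$$
so the products $A^+_{bb}A^-_{bb}$ are central. For $n=2$ and $z=\xi^2$, the operator of [1] has the form (2.4) after a diagonal gauge transformation and multiplication by $\xi$. The central products are then its $c_b^+c_b^-$.

A Lax operator over $D$ is *admissible* if it is invertible and $p(z)T(z)^{-1}$ is a Laurent polynomial for some nonzero $p\in\mathbb C[z]$. By the quantum Cramer rule, this holds whenever the quantum determinant is nonzero and has scalar coefficients.

## 3 Generation of the elementary models

Let $\varepsilon_1,\dots,\varepsilon_n$ be the orthonormal basis of $\mathbb Z^n$, with indices read modulo $n$, and put $q^\mu=\prod_bK_b^{\mu_b}$. Each elementary model consists of a sign $\theta$, a $\mathbb Z^n$-graded algebra $F$, and a matrix $L(z)$ over $F$ whose coefficient of $E_{ij}$ has weight $\varepsilon_j-\varepsilon_i$. It satisfies
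$$R\,\mathcal L=\mathcal L'R,\qquad \mathcal L=\Omega^{-\theta}L_1(u)\Omega^{\theta}L_2(v),\qquad \mathcal L'=\Omega^{-\theta}L_2(v)\Omega^{\theta}L_1(u).\tag{3.1}$$
The *site algebra* is obtained by adjoining to $F$ the commuting invertible entries of a diagonal matrix $g$, with
$$x\,g_{bb}=q^{\theta\mu_b}g_{bb}\,x\qquad(x\in F\text{ of weight }\mu).\tag{3.2}$$
Then $L_1g_2=g_2\Omega^{-\theta}L_1\Omega^\theta$. Hence (3.1) says precisely that $\mathsf L=gL$ is a Lax operator.

### 3.1 Models of Toda type

Take $F=\mathbb C[x^{\pm1}]$ and
$$L=1+xE_{j,j+1}\quad(\theta=-1),\qquad\text{or}\qquad L=1+xE_{j+1,j}\quad(\theta=1).\tag{3.3}$$
In the first case put $E=E_{j,j+1}$, $H=K_jK_{j+1}^{-1}$ and $\Delta=E\otimes H+1\otimes E$. Then
$$\mathcal L=1+x\Delta+\frac{q\,x^2}{q+q^{-1}}\Delta^2 ,$$
and $\mathcal L'$ is the same expression in $\Delta'=H\otimes E+E\otimes1$. So (3.1) follows from the standard intertwining property $R\Delta=\Delta'R$ [11]. The second case follows by the flip.

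### 3.2 Models of Grassmann type

Fix $z_0\in\mathbb C^\times$ and $1\le k\le n-1$. At $z=z_0$ a column $y\in D^n$ has coordinates $y_i$, $i\in\mathbb Z$, with $y_{i+n}=z_0^{-1}y_i$. Matrices act on it as difference operators, $(Ty)_i=\sum_jt_{ij}y_j$.

Call a $k$-dimensional subspace $W\subset D^n$ *general* if none of its nonzero vectors has $k$ consecutive zero coordinates. Any $k$ consecutive coordinates then form a basis of the functionals on $W$. So there is a unique matrix
$$L=1+L^{(1)}+\dots+L^{(k)}\quad\text{with}\quad L(z_0)W=0,\tag{3.4}$$
and it is regular.

It obeys the **division rule**: *a Laurent polynomial row $r(z)$ with $r(z_0)W=0$ equals $r'(z)L(z)$ for a Laurent polynomial row $r'$.* Indeed, view $r$ as a finite sequence indexed by $\mathbb Z$. Subtracting multiples of rows of $L$ reduces its support to $k$ consecutive places, and the remainder vanishes because it annihilates $W$. In particular $(z-z_0)L^{-1}$ is a Laurent polynomial.

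Put $J=\{1,\dots,k\}$ and $J'=\{k+1,\dots,n\}$. Write $R^J$ and $R^{J'}$ for the restrictions of $R$ to $V_J\otimes V_J$ and $V_{J'}\otimes V_{J'}$. The space $W$ is spanned by the columns of $\psi=\binom1X$, and we set $\phi=(-X,\ 1)$. Suppose that
$$R^{J'}(u,v)\,X_2X_1=X_1X_2\,R^J_{21}(u,v).\tag{3.5}$$
In components, for $i<j$ in $J'$ and $a<b$ in $J$, this reads
$$X_{ia}X_{ja}=qX_{ja}X_{ia},\quad X_{ib}X_{ia}=qX_{ia}X_{ib},\quad [X_{ia},X_{jb}]=0,\quad [X_{ib},X_{ja}]=\kappa X_{ia}X_{jb}.$$
Thus $X$, with its columns reversed, is a quantum matrix.

*We show that (3.5) implies (3.1) with $\theta=1$.*

Split $R\psi_2$ into the parts $M$ and $N$ whose second index lies in $J$ and in $J'$ respectively. In block form with respect to the first space,
$$M=\begin{pmatrix}R^J&0\\ \kappa vPX_2&u-v\end{pmatrix},\qquad N=\begin{pmatrix}(u-v)X_2&\kappa uP\\ 0&R^{J'}X_2\end{pmatrix}.\tag{3.6}$$
Equations (2.2) and (3.5) give $\Phi M=N$ for
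$$\Phi=\frac1{u-v}\begin{pmatrix}-X_2\bar R^J&\kappa uP\\ -\kappa vX_1X_2P&R^{J'}X_2\end{pmatrix}.$$
Using $R=\kappa uP+(u-v)R^-$ and $\bar R=\kappa vP-(u-v)R_{21}^-$, we find
$$(u-v)\Phi\big|_{u=v}=\kappa v\,\psi_1P\phi_1,\qquad \phi_1\Phi=\big(-X_1X_2R^-_{21},\ \ R^-X_2\big).$$
Both expressions annihilate $\psi_1$. The first does so because $\phi\psi=0$, and the second by (3.5) at $u=0$.

Now set $v=z_0$. Every row of $L(u)$ has the form $y\phi+(u-z_0)r(u)$ with $y$ constant. Hence $L_1\Phi$ is a Laurent polynomial annihilating $\psi_1$ at $u=z_0$. The division rule gives $L_1\Phi=YL_1$ with $Y$ a Laurent polynomial, and so $YL_1M=L_1N$.

In the first space, $L_1M$ is regular with degrees from $0$ to $n+k$, and the degrees of $L_1N$ lie in the same range. By the degree rule $Y$ has degree $0$. The lowest components of $M$ and $N$ are $-z_0\Omega^{-1}$ and $-z_0\Omega^{-1}X_2$. Therefore
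$$L_1(u)\,\Phi(u,z_0)=\Omega^{-1}X_2\Omega\;L_1(u).\tag{3.7}$$
Equivalently, $\Omega L_1(u)R(u,z_0)$ preserves $V\otimes W$.

Consider next
$$\tilde R=\mathcal L'R\,\mathcal L^{-1}=\Omega^{-1}L_2\,\Omega L_1R\,L_2^{-1}\Omega^{-1}L_1^{-1}\Omega .$$
By (3.7), $L_2\Omega L_1R$ annihilates $V\otimes W$ at $v=z_0$. It is therefore divisible on the right by $L_2$, and $(u-z_0)\tilde R$ is a Laurent polynomial.

Exchanging the two spaces in (3.7) shows that $\Omega L_2(v)\bar R(z_0,v)$ preserves $W\otimes V$. This matrix is invertible over $D(v)$ and the subspace is finite-dimensional, so the inverse also preserves it. By (2.2) the inverse is proportional to $R(z_0,v)L_2^{-1}\Omega^{-1}$. Hence $(v-z_0)L_1RL_2^{-1}\Omega^{-1}$ is divisible on the right by $L_1$, and $(v-z_0)\tilde R$ is a Laurent polynomial as well.

So $\tilde R$ is a Laurent polynomial with $\tilde R\mathcal L=\mathcal L'R$. Both $\mathcal L$ and $\mathcal L'$ are regular, with total degrees from $0$ to $2k$ and lowest component $1$. Since $R$ is homogeneous, the degree rule forces $\tilde R=R$. This proves (3.1).

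To define the site, let $\mathcal O$ be the algebra with generators $X_{ib}$ of weight $\varepsilon_b-\varepsilon_i$ and relations (3.5). It is a noetherian domain [12]. Let $F$ be its localization at all nonzero homogeneous elements.

A square quantum matrix over a skew field is invertible exactly when its quantum determinant is nonzero. One direction is the Laplace expansion. The other holds because the top tensor power of the matrix acts on the $q$-antisymmetric vector by this determinant. Thus $W$ is general exactly when $n-1$ *boundary minors* are nonzero. These have rows $J'\cap C$ and columns $J\setminus C$, where $C\ne J$ runs over the cyclic intervals of length $k$.

The boundary minors are nonzero in $\mathcal O$, so (3.4) defines a matrix over $F$. Its coefficients have the required weights, since replacing $X$ by $\delta^{-1}X\delta$, with $\delta$ diagonal and central, replaces $L$ by $\delta^{-1}L\delta$. We also allow $k=n$, with $F=\mathbb C$ and $L=1-z/z_0$.

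### 3.3 Inhomogeneous chains

The Grassmann sites and the Toda sites with $\theta=1$ are ancestors. The other Toda sites become ancestors on multiplication by $\Lambda$. A *chain* is a product
$$\mathsf M(z)=\Lambda^\alpha\,\gamma\;\mathsf L^{[r]}(z)\cdots\mathsf L^{[1]}(z),\qquad\alpha\in\mathbb Z,\tag{3.8}$$
taken in the tensor product of the site algebras and $\mathbb C[\gamma_{11}^{\pm1},\dots,\gamma_{nn}^{\pm1}]$, with $\gamma$ diagonal. This algebra is an Ore domain, and every chain is an admissible Lax operator over its skew field of fractions. Our main result is the converse.

**Theorem.** *Let $T(z)$ be an admissible $n\times n$ Lax operator over a skew field, and let $\tau$ be a diagonal matrix of central indeterminates. There is a chain $\mathsf M(z)$ such that the assignment*
$$T(z)\,\tau\ \longmapsto\ \mathsf M(z)$$
*defines an isomorphism between the $\mathbb C$-algebras generated by the coefficients of the two matrices. The chain can be chosen to depend only on the affine permutations of $T$ at $0$ and $\infty$ and on its local exponents, defined in Section 4.*

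In particular the twisted transfer matrix $\operatorname{tr}T(z)\tau$ becomes that of the chain. Setting $\tau=1$ recovers $T$ itself as a homomorphic image of the chain.

## 4 Reduction of an arbitrary model

Let $T$ be admissible over $D$. We shall write $T=UL$, where $U$ is a Laurent polynomial and $L$ is one of the matrices (3.3) or (3.4), with its variables taking values in $D$. Each variable $x$ of weight $\mu$ will satisfy
$$x\,U=U\,q^{\theta\mu}\,x .\tag{4.1}$$

Such a splitting can be iterated. If $y\ne0$ is the coefficient of $E_{ij}$ in $U$, then (4.1) gives $y^{-1}Ly=K_j^{-\theta}LK_j^{\theta}$. Hence
$$T_1T_2=U_1U_2\,\mathcal L,\qquad T_2T_1=U_2U_1\,\mathcal L' .$$
By (2.1) and (3.1), $U$ is a Lax operator. It is admissible because $U^{-1}=LT^{-1}$.

### 4.1 Behaviour at zero and infinity

Let $\mathcal V_j\subset D((z))^n$ consist of the series in the $e_i$ with $i\ge j$. Let $I$ be the group of matrices stabilizing every $\mathcal V_j$. We have the Bruhat decomposition
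$$T=B\,w\,B',\qquad B,B'\in I,\qquad we_j=e_{w(j)},$$
where $w$ is a permutation of $\mathbb Z$ with $w(j+n)=w(j)+n$. To obtain it, choose a term of least degree as a pivot, clear its row and column by elements of $I$, and repeat. No commutativity is needed.

The permutation is unique, since $w(j)$ is the largest $a$ for which $T(e_j+\mathcal V_{j+1})$ meets $\mathcal V_a$. We call $w$ the *affine permutation at $0$*, and define the one at $\infty$ by the flip.

Unless $w$ is a shift, there is a $j$ with $w(j)>w(j+1)$. Put $\mathcal W=T^{-1}\mathcal V_{w(j)}$. The image of $\mathcal W\cap\mathcal V_j$ in $\mathcal V_j/\mathcal V_{j+2}$ is the line through $B'^{-1}e_j$. It is therefore spanned by $e_j+e_{j+1}f$ for a unique $f\in D$.

By (2.3), $T_1R$ preserves each $V\otimes\mathcal V_a$. By (2.1) it also preserves $V\otimes\mathcal W$, and so it preserves the line. With $E$ and $H$ as in Section 3.1, (2.3) gives, modulo $V\otimes\mathcal V_{j+2}$,
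$$u^{-1}R\,(e_j+e_{j+1}f)_2\equiv K_j\otimes e_j+(\kappa E+K_{j+1}f)\otimes e_{j+1}.$$
Invariance of the line thus means $fTK_j=T(\kappa E+K_{j+1}f)$, that is,
$$T^{-1}fT=\kappa E+H^{-1}f .$$
In particular $f\ne0$. Put $x=-f^{-1}$, $L=1+xE$ and $U=TL^{-1}$. Since $H^{-1}E-EH^{-1}=-\kappa E$,
$$U^{-1}fU=L(\kappa E+H^{-1}f)L^{-1}=H^{-1}f .$$
This is (4.1) with $\theta=-1$.

Let $s_j$ be the periodic transposition of $j$ and $j+1$. The matrix $B'L^{-1}$ maps $\mathcal V_{j+1}$ onto $e_jD+\mathcal V_{j+2}$ and stabilizes every $\mathcal V_i$ with $i\not\equiv j+1$. Hence $U\in I\,ws_j\,I$, and $ws_j$ has one inversion fewer per period than $w$. The permutation at $\infty$ is unchanged, because the flip of $L$ lies in $I$.

The flipped argument splits off the second matrix in (3.3). It shortens the permutation at $\infty$ and leaves the one at $0$ unchanged. After finitely many steps both permutations are shifts, which means that the remaining operator is regular.

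### 4.2 Behaviour at finite points

Let $T$ now be regular. After multiplying it on the left by a power of $\Lambda$, which does not affect (4.1), we may assume that its degrees run from $0$ to $m$. If $m=0$, it is a constant diagonal matrix $t$, whose entries commute by (2.1).

If $m>0$, the degree rule shows that $T^{-1}$ is not a Laurent polynomial. A scalar denominator $p$ of least degree therefore has a root $z_0\neq0$, and $T(z_0)$ annihilates the nonzero matrix $(pT^{-1})(z_0)$. Put $W=\ker T(z_0)$ and $k=\dim W\ge1$. If $k=n$, we split off $1-z/z_0$. Assume from now on that $k<n$. By (2.1),
$$T_1(u)R(u,z_0)\ \text{ preserves }\ V\otimes W.\tag{4.2}$$

*The kernel is general.* The coefficient of $E_{b+1,b}$ in the first space of (4.2) shows that $W$ is invariant under
$$\Gamma_b=-t_{b+1,b}K_b^{-1}+\kappa\,t_{b+1,b+1}E_{b,b+1},\qquad t_{b+1,b+1}\ne0 .$$
Suppose a nonzero $y\in W$ has $k$ consecutive zero coordinates. We may assume $y_a=\dots=y_{a+k-1}=0\ne y_{a+k}$. Apply $\Gamma_{a+k-1},\dots,\Gamma_a$ in turn. Each application moves the first nonzero coordinate in $[a,a+k]$ one place to the left. This produces $k+1$ independent vectors in $W$, a contradiction.

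*Its coordinates form a quantum matrix.* Let $S(z)$ consist of $n-k$ rows of $T(z)$ that are independent at $z_0$. Its last $n-k$ columns form a matrix $S'(z)$ which is invertible at $z_0$, and hence over $D(z)$. Over $D((v-z_0))$ the kernel of $S(v)$ is spanned by $\psi(v)=\binom1{X(v)}$, where $X(v)$ is a power series with $X(z_0)=X$. The corresponding rows of (2.1) give
$$S_2(v)S_1(u)\,R(u,v)\,\psi_2(v)=0 .$$

Set $u=q^{\pm2}v$, so that $(u-v)^2=\kappa^2uv$, and take a numerical vector $\xi\in\ker R^J(u,v)$. Apply (3.6), with $X(v)$ in place of $X$, to the vector with blocks $\xi$ and $-\kappa v(u-v)^{-1}PX_2\xi$. Three of the four blocks of the result vanish. The fourth lies in $V_{J'}\otimes V_{J'}$ and is proportional to $R^{J'}X_2X_1P\xi$. On that block $S_2S_1$ acts as the invertible matrix $S'_2(v)S_1'(u)$. Hence
$$R^{J'}(q^{\pm2}v,v)\,X_2X_1P\,\xi=0 .$$

Now put $v=z_0$. By (2.2), the kernels of $R(q^{\pm2}v,v)$ are the two eigenspaces of $\sigma$. So $X_2X_1P$ intertwines $\sigma^J$ with $\sigma^{J'}$, and this is (3.5).

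*The splitting.* Let $L$ be the matrix (3.4). The division rule gives $T=UL$, and $U$ is regular with degrees from $0$ to $m-k$. Statement (4.2) reads $X_2T_1M=T_1N$, so $T_1^{-1}X_2T_1=\Phi$. By (3.7),
$$U_1^{-1}X_2U_1=L_1\Phi L_1^{-1}=\Omega^{-1}X_2\Omega .$$
This is (4.1) with $\theta=1$. Since $m$ decreases, the process terminates.

The *local exponents* at $z_0$ are the integers $a_i\ge0$ in the Smith form $T=Q\operatorname{diag}\big((z-z_0)^{a_i}\big)Q'$ over $D[[z-z_0]]$. The number $k$ counts the nonzero $a_i$. By the division rule, $L$ has the same row module as $\operatorname{diag}\big((z-z_0)^{\min(a_i,1)}\big)Q'$. So the step lowers each nonzero exponent at $z_0$ by one. Exponents at other points do not change, and Toda steps change none.

With a fixed rule for choosing $j$ and $z_0$, the types of all the factors are thus determined by the two permutations and the exponents.

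## 5 Inhomogeneous chains

### 5.1 Exchange relations between the factors

Section 4 gives, inside $D$,
$$T=\Lambda^\alpha\,t\,L^{[r]}\cdots L^{[1]}.\tag{5.1}$$
These factors do not yet commute. Let $x\ne0$ be a variable of $L^{[s]}$ of weight $\mu$, put $\delta=q^{\theta_s\mu}$, and let $U$ be the product of the factors to its left. By (4.1), $xUx^{-1}=U\delta$.

The variables of the next factor are read off from a subspace attached to $U$, either the line of Section 4.1 or the kernel of Section 4.2. Replacing $U$ by $U\delta$ multiplies that subspace by $\delta^{-1}$. Hence
$$xL^{[s+1]}x^{-1}=\delta^{-1}L^{[s+1]}\delta ,$$
and the next quotient $U'$ again satisfies $xU'x^{-1}=U'\delta$. Give $t_{bb}$ the weight $\varepsilon_b$. By induction, every variable $y$ of weight $\nu$ in a factor to the left of $L^{[s]}$, including $t$, satisfies
$$x\,y=q^{\theta_s(\mu,\nu)}\,y\,x .\tag{5.2}$$

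### 5.2 Independence of the sites

We need two published facts about the quantum matrix algebra $\mathcal O$, valid when $q$ is not a root of unity.

- **(A)** Every nonzero homogeneous prime ideal of $\mathcal O$ contains a boundary minor [13, Section 2].
- **(B)** Every central element of weight zero in the skew field of fractions of $\mathcal O$ is a scalar [12, Theorem II.6.4].

Let $F_1,\dots,F_r$ be the graded algebras of the sites in (5.1). Let $F_{r+1}$ be the Laurent polynomial ring in $n$ symbols $t_{bb}$. Give
$$\mathcal B=F_{r+1}\otimes F_r\otimes\dots\otimes F_1$$
the product in which homogeneous elements of different factors obey (5.2). The right side of (5.1) defines a matrix $\mathcal T$ over $\mathcal B$. We prove the theorem by showing that $T\tau$ and $\mathsf M$ are both images of $\mathcal T$ under injective homomorphisms.

*The first map.* Send each variable of weight $\mu$ to its value in $D$ multiplied by $\tau^\mu$. For a Grassmann site, the kernel of the resulting map $\mathcal O\to D[\tau^{\pm1}]$ is a homogeneous prime ideal. It contains no boundary minor, because $W$ is general, so it is zero by (A). Nonzero homogeneous elements therefore have invertible images, and the map extends to $F_s$. By (5.2) we obtain a homomorphism
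$$\pi:\mathcal B\to D[\tau^{\pm1}],\qquad \pi(\mathcal T)=\Lambda^\alpha\,t\tau\,(\tau^{-1}L^{[r]}\tau)\cdots(\tau^{-1}L^{[1]}\tau)=T\tau .$$

Call a product $x_{r+1}\cdots x_1$ of nonzero homogeneous elements $x_s\in F_s$ a *monomial*. Monomials form a group. If $m$ is a monomial, $x\in F_s$ is nonzero and homogeneous, and $\lambda\in\mathbb C$, then $xmx^{-1}-\lambda m$ is zero or a monomial, since only the $s$-th factor changes.

Suppose that $\ker\pi\ne0$. This ideal is graded by the total weight. Choose a nonzero homogeneous element $\beta$ of it that is a sum of as few monomials as possible. After multiplying by the inverse of one of them, we may assume that one monomial is $1$ and that the total weight is zero. Then $x\beta x^{-1}-\beta$ is a shorter element of the kernel, so it vanishes for every $x$ as above.

Suppose that some monomial $m$ of $\beta$ has a factor of nonzero weight. Let $x=x_s$ be the rightmost such factor and $\mu$ its weight. The factors to its left have total weight $-\mu$, so (5.2) gives
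$$xmx^{-1}=\lambda m,\qquad\lambda=q^{-\theta_s(\mu,\mu)}\ne1 .$$
Then $x\beta x^{-1}-\lambda\beta=(1-\lambda)\beta$ is a nonzero, shorter element of the kernel, which is impossible.

So $\beta$ lies in the tensor product of the weight-zero parts of the $F_s$. There, conjugation by $x\in F_s$ acts only on the $s$-th factor. Its invariants in that factor are the scalars, by (B) for a Grassmann site and trivially otherwise. Hence $\beta$ is a nonzero scalar, a contradiction. Thus $\pi$ is injective.

*The second map.* In the algebra of the chain (3.8), put $h^{[s]}=g^{[s]}\cdots g^{[1]}$ and $h^{[0]}=1$. Define
$$\iota(x)=x\,(h^{[s-1]})^{\mu}\quad(x\in F_s\text{ of weight }\mu,\ s\le r),\qquad \iota(t)=\gamma\,h^{[r]} .$$
By (3.2), these images satisfy (5.2), so $\iota$ is a homomorphism. It multiplies each multihomogeneous component of $\mathcal B$ by an invertible element and keeps different components independent, so it is injective. Finally, $\iota(L^{[s]})=(h^{[s-1]})^{-1}L^{[s]}h^{[s-1]}$, and the product telescopes:
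$$\iota(\mathcal T)=\Lambda^\alpha\gamma\;g^{[r]}L^{[r]}\cdots g^{[1]}L^{[1]}=\mathsf M .$$
This proves the theorem. ∎

### 5.3 The degree does not count the ancestors

One might expect an operator with degrees in $[0,nN]$ to be a product of $N$ ancestors, as in the generic situation of [4]. This fails already for $n=3$. Let $T$ be the chain of three Grassmann sites with $k=2$ at distinct points. It is regular with degrees from $0$ to $6$, and its exponents at each of the three points are $(1,1,0)$.

Suppose that $T=AB$, where $A$ and $B$ are ancestors over some larger skew field and the entries of $A$ commute with those of $B$. Both are regular with degrees from $0$ to $3$. Their inverses $BT^{-1}$ and $T^{-1}A$ have only simple poles at the three points.

By Section 4.2, the coranks of $B$ at these points add up to $3$. At each point the coranks of $A$ and $B$ add up to $2$, since the sum of the exponents is additive under products. So both coranks equal $1$ at some point $z_0$.

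As $T(z_0)$ has corank $2$, the kernel vector $y$ of $A(z_0)$ lies in the image of $B(z_0)$. Thus $\eta y=0$, where $\eta\ne0$ is a row with $\eta B(z_0)=0$, chosen over the skew field generated by the coefficients of $B$. Conjugation by $A^-_{bb}$ fixes $\eta$, so (2.5) gives $\eta K_b^{-1}y=0$. Hence $\eta_by_b=0$ for every $b$. All $y_b$ are nonzero because the kernel is general. So $\eta=0$, a contradiction.

## 6 Concluding remarks

For admissible trigonometric models over skew fields, the ancestor scheme is complete in every rank, and inhomogeneous chains are the general model. Two such models with the same affine permutations and local exponents become isomorphic after the twist. The skew field of a quantum matrix algebra is generated by variables commuting up to powers of $q$ [14]. Every site can therefore be written in exponentials of canonical variables.

The theorem is algebraic and does not select a Hilbert space or a real form. It does not cover the rational class, a vanishing quantum determinant, or finite-dimensional spin representations, whose operator algebras have zero divisors. Sections 3, 4 and 5.1 use only $q^4\ne1$, so the factorization (5.1) and the relations (5.2) also hold at all other roots of unity. The independence of the sites is proved only when $q$ is not a root of unity.

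## 7 Appendix: examples of elementary Lax operators

In each case $\mathsf L=gL$, with $g$ as in (3.2), and $\zeta=z/z_0$.

1. For $n=2$ and $k=1$ we obtain the Volterra operator [15],
$$L=\begin{pmatrix}1&-\zeta X^{-1}\\-X&1\end{pmatrix}.$$

2. For any $n$ and $k=1$ we obtain the bidiagonal operator of the generalized chiral Potts model [16],
$$L=1-\sum_{i=1}^{n}y_{i+1}y_i^{-1}E_{i+1,i},\qquad y_1=1,\quad y_i=X_{i1}\ \ (2\le i\le n),\quad y_{n+1}=z_0^{-1}.$$

3. For $n=4$ and $k=2$, write $X=\begin{pmatrix}b&a\\d&c\end{pmatrix}$, where $a,b,c,d$ are the usual generators of $2\times2$ quantum matrices. With $\omega=(b-ac^{-1}d)^{-1}$,
$$L=\begin{pmatrix}1&0&-\zeta\omega&\zeta\omega ac^{-1}\\ c^{-1}d&1&0&-\zeta c^{-1}\\ -b&-a&1&0\\ 0&db^{-1}a-c&-db^{-1}&1\end{pmatrix}.$$
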